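\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title{\Large\bfseries Curve Classes on Calabi--Yau Complete Intersections in Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
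\maketitle

\begin{abstract}
Let $X$ be a smooth complete intersection of ample hypersurfaces in a smooth projective variety $Y$, with $\dim X\geq 3$ and $-K_X$ nef. We prove the Integral Hodge Conjecture for curves on $X$, and show that rational curves generate $H_2(X,\Z)$ when $b_1(X)=0$. The variety $Y$ is arbitrary, with one restriction: if $Y$ has Picard rank one and $X$ is a Calabi--Yau variety cut out by divisors in the ample generator, we assume that this generator is very ample. In particular, the result covers all smooth anticanonical divisors in Fano varieties of dimension at least four and of Picard rank or index at least two. This extends a theorem of Skauli for toric $Y$.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective variety. Through Poincar\'e duality, $H_2(X,\Z)$ carries a Hodge structure, and the class of an algebraic curve is a Hodge class. The Integral Hodge Conjecture for curves asserts that all integral Hodge classes in $H_2(X,\Z)$, including the torsion classes, are integral combinations of classes of curves. With rational coefficients this follows from the Lefschetz theorems. With integral coefficients it can fail, as Koll\'ar showed for hypersurfaces of large degree in $\P^4$ \cite{Kol92}, and Benoist and Ottem for certain threefolds of Kodaira dimension zero \cite{BO20}. The group measuring the failure is a birational invariant \cite{SV05}.

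There are positive results when the canonical divisor is negative or trivial. Voisin proved the conjecture for uniruled threefolds and for Calabi--Yau threefolds \cite{Voi06}, and Totaro extended the second result \cite{Tot21}. H\"oring and Voisin treated Fano fourfolds \cite{HV11}. Recently, W.~Hu and P.~Wu proved that $H_2(Y,\Z)$ is generated by rational curves for every smooth projective rationally connected variety $Y$ \cite{HW26}.

Much less is known for Calabi--Yau varieties of dimension at least four. Skauli \cite[Theorem 1.1]{Ska19} considered a smooth complete intersection $X$ of ample hypersurfaces $H_i$ in a smooth projective \emph{toric} variety $Y$, with $\dim X\geq3$ and $-K_Y-\sum H_i$ nef, and proved that rational curves generate $H_2(X,\Z)$. For a smooth anticanonical divisor in an arbitrary Fano variety of dimension at least four, Koll\'ar showed in the appendix to \cite{Bor91} that the two varieties have the same cone of curves; see also \cite{Wis91,HLW02}. Such results represent a curve class of $Y$ on $X$ only up to a multiple.

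Our main result removes the toric hypothesis from Skauli's theorem, and requires nefness only on $X$.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth projective variety and let $X\subset Y$ be a smooth complete intersection of ample hypersurfaces $H_1,\dots,H_k$, with $k\geq1$, $\dim X\geq 3$ and $-K_X$ nef. In the special case
\begin{equation}\label{eq:special}
\Pic Y=\Z H,\qquad -K_Y=kH,\qquad H_1,\dots,H_k\in|H|,
\end{equation}
assume also that $H$ is very ample if $k=1$, and base point free if $k\geq2$.

Then the Integral Hodge Conjecture for curves holds for $X$. Moreover, $H_2(X,\Z)$ is generated by classes of rational curves if and only if $b_1(X)=0$.
\end{theorem}

The essential case is $K_X\equiv0$, in which $Y$ is Fano and $b_1(X)=0$. For $k=1$ it reads as follows.

\begin{corollary}
Let $Y$ be a smooth Fano variety of dimension at least $4$ and let $X\in|-K_Y|$ be smooth. If $Y$ has Picard rank at least $2$, or index at least $2$, or if $-K_Y$ is very ample, then $H_2(X,\Z)$ is generated by classes of rational curves.
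\end{corollary}

We have not been able to remove the additional assumption in case \eqref{eq:special} altogether, although we show that it is unnecessary for weighted complete intersections (Proposition~\ref{prop:weighted}). Theorem~\ref{thm:main} also gives more in the toric setting: for a Calabi--Yau complete intersection, it suffices that one $H_i$ is ample and the others are nef (Corollary~\ref{cor:bundle}).

Along the way we obtain an integral form of Koll\'ar's result, which generalizes \cite[Proposition 1.2]{Ska19}.

\begin{proposition}\label{prop:semigroup}
Let $H_1,\dots,H_k$ be ample hypersurfaces in a smooth projective variety $Y$ of dimension at least $k+3$, such that $-K_Y-\sum H_i$ is nef. Assume that $H_1$ is very ample, or that $k\geq2$ and $|H_1|$ is base point free. Then every rational curve in $Y$ has the same class in $H_2(Y,\Z)$ as a sum of rational curves contained in $H_1\cap\dots\cap H_k$.
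\end{proposition}

By \cite{HW26} and the Lefschetz theorem, the problem is to move rational curves from $Y$ into $X$. As in \cite{Bor91} and \cite{Ska19}, we detect curves in $X$ by the top Chern class of a nef vector bundle. Skauli works with Casagrande's contractible classes \cite{Cas03}, whose curves are parametrized by Grassmann bundles. We work with arbitrary unsplit families of rational curves, whose parameter spaces have no such description, and for which the Chern class can in fact vanish. We interpret its vanishing as an equality case in the Hodge index theorem. A theorem of J.~Hu and J.~Xiao \cite{HX25} then shows that it vanishes only if the family sweeps out a cone-like divisor. These divisors are dealt with separately.

In Section~\ref{sec:prelim} we collect the results that we use. In Section~\ref{sec:ci} we prove the criterion for a family to have a member in $X$, study the exceptional families, and deduce Theorem~\ref{thm:main}. We end with some examples.

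\section{Preliminaries}\label{sec:prelim}
We work over $\C$. A hypersurface is an effective divisor, and a rational curve is an integral curve with normalization $\P^1$. The bundle $\P(\sE)$ parametrizes one-dimensional quotients of $\sE$. If $X\subset Y$ is a smooth complete intersection of ample hypersurfaces with $\dim X\geq3$, then the Lefschetz theorem (see \cite[\S3.1]{Laz04} and \cite[II.1.2]{GM88}) gives
\begin{equation}\label{eq:lefschetz}
\pi_1(X)\simeq\pi_1(Y),\qquad H_2(X,\Z)\simeq H_2(Y,\Z).
\end{equation}
We will use the following three theorems.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.3]{HW26}}]\label{thm:HW}
Let $Y$ be a smooth projective variety. If $Y$ is rationally connected, then $H_2(Y,\Z)$ is generated by classes of rational curves. If the maximal rationally connected quotient of $Y$ has dimension at most $2$, then the Integral Hodge Conjecture for curves holds for $Y$.
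\end{theorem}

\begin{theorem}[\cite{CH19}]\label{thm:CH}
Let $X$ be a smooth projective variety with $-K_X$ nef. Then some finite \'etale cover of $X$ has a smooth morphism with rationally connected fibers onto a smooth projective variety with trivial canonical bundle.
\end{theorem}

\begin{theorem}[{\cite{And85}, \cite[Theorem 1.2]{Wis91}}]\label{thm:AW}
Let $\varphi\colon Y\to B$ be the contraction of an extremal ray of a smooth Fano variety. If all fibers have dimension at most $1$, then $B$ is smooth, and $\varphi$ is either a conic bundle or the blow-up of a smooth subvariety of codimension $2$.
\end{theorem}

\subsection{Unsplit Families of Rational Curves}
Let $Y$ be a smooth projective variety of dimension $n$. By a \emph{family} on $Y$ we mean an irreducible component $M$ of the normalized space of rational curves of \cite[II.2.11]{Kol96}. It comes with a $\P^1$-fibration $\pi\colon U\to M$ and a morphism $f\colon U\to Y$, which maps each fiber birationally onto a rational curve. These curves are the \emph{members} of $M$, and they all have the same class $\beta\in H_2(Y,\Z)$. The family is \emph{unsplit} if $M$ is proper.

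\begin{proposition}\label{prop:facts}
Let $M$ be an unsplit family on $Y$ of class $\beta$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\dim M\geq -K_Y\cdot\beta+n-3$.
\item Only finitely many members pass through two distinct points of $Y$.
\item Every curve contained in the union of the members through a fixed point is numerically proportional to $\beta$.
\item The members cover $Y$ if and only if the general member is free. In that case the general member avoids any given closed subset of codimension at least $2$.
\end{enumerate}
\end{proposition}

These statements are, in order, \cite[II.1.2 and II.2.15; II.5.5; II.4.21; II.3.5--3.10]{Kol96}. Unsplit families suffice for our purposes because of the following standard observation.

\begin{lemma}\label{lem:split}
Every rational curve in $Y$ is homologous to a sum of members of unsplit families.
\end{lemma}
\begin{proof}
If a family is not proper, then its members degenerate in the Chow variety to a reducible or nonreduced cycle with rational components. These components have smaller degree with respect to a fixed ample divisor, so we conclude by induction.
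\end{proof}

\subsection{Nef Vector Bundles and Semiample Divisors}
A nef vector bundle on a projective variety of dimension $m$ has $c_m\geq0$ \cite[Theorem 8.2.1]{Laz04}. Let $V_1,\dots,V_k$ be nef bundles of rank $2$. A monomial in their Chern classes is the top Chern class of a direct sum of copies of the $V_i$ and $\det V_i$. Hence
\begin{equation}\label{eq:monomials}
\text{every monomial of degree $m$ in the $c_1(V_i)$, $c_2(V_i)$ is nonnegative.}
\end{equation}
If $V$ has rank $2$ and Chern roots $x_1,x_2$, then $\Sym^dV$ has Chern roots $jx_1+(d-j)x_2$ for $0\leq j\leq d$. As in \cite{Ska19}, we multiply these in pairs:
\begin{equation}\label{eq:pairs}
\bigl(jx_1+(d-j)x_2\bigr)\bigl((d-j)x_1+jx_2\bigr)=j(d-j)\,c_1(V)^2+(d-2j)^2c_2(V).
\end{equation}
For even $d$ there is one unpaired root, namely $\frac d2c_1(V)$.

To obtain strict positivity we use the following theorem. Part (ii) is a form of the Hodge index theorem.

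\begin{theorem}[{\cite[Theorem A and \S\S2.2--2.3]{HX25}}]\label{thm:HX}
Let $L_1,\dots,L_r$ be semiample divisors on a smooth projective variety $T$, with $r\leq\dim T$, and let $\LL=L_1\cdots L_r\in H^{2r}(T,\mathbb R)$. For nonempty $I\subset\{1,\dots,r\}$, let $\nu(I)$ be the Iitaka dimension of $\sum_{i\in I}L_i$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\LL\neq0$ if and only if $\nu(I)\geq|I|$ for all $I$.
\item Suppose $r=\dim T-2$. If $\theta$ and $h$ are divisor classes with $h^2\LL>0$ and $\theta h\LL=\theta^2\LL=0$, then $\theta\LL=0$.
\item Suppose $r=\dim T-2$ and $\nu(I)\geq|I|+2$ for all $I$. Then every divisor class $\theta$ with $\theta\LL=0$ is a real linear combination of classes of prime divisors $D$ with $D\cdot\LL=0$.
\end{enumerate}
\end{theorem}

\section{Complete Intersections}\label{sec:ci}
Let $Y$ be a smooth projective variety of dimension $n$, let $H_1,\dots,H_k$ be ample hypersurfaces with $k\geq1$, and put
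\[X=H_1\cap\dots\cap H_k.\]
Until Section~\ref{sec:proof} we make no assumption on the singularities or the dimension of $X$.

\subsection{Setup}\label{sec:setup}
Fix an unsplit family $M$ of class $\beta$ and dimension $m$, and put $d_i=H_i\cdot\beta$. Choose a generically finite surjection $\widetilde M\to M$ from a smooth projective variety such that the pulled back fibration $\widetilde U\to\widetilde M$ has a section. We keep the notation $\pi$ and $f$ for the maps from $\widetilde U$. Then $\widetilde U=\P(V)$ for a rank $2$ bundle $V$, and $f^*\sO(H_i)\simeq\sO(d_i)\otimes\pi^*\sN_i$ for line bundles $\sN_i$ on $\widetilde M$.

After a further finite cover \cite[Theorem 4.1.10]{Laz04}, we may assume that each $\sN_i$ has a $d_i$-th root. Let $V_i$ be the twist of $V$ by this root, and let $\xi_i$ be the tautological class of $\P(V_i)=\widetilde U$. Then
\[d_i\xi_i=f^*H_i,\qquad \pi_*f^*\sO(H_i)=\Sym^{d_i}V_i.\]
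In particular, $\xi_i$ is semiample and $V_i$ is nef. The equations of $X$ induce a section of
\[\mathscr M=\bigoplus_{i=1}^k\Sym^{d_i}V_i,\]
whose zeros are the members contained in $X$. The rank of $\mathscr M$ is $r=\sum(d_i+1)\geq 2k$.

\begin{lemma}\label{lem:big}
The classes $\eta_i=c_1(V_i)$ are semiample and big.
\end{lemma}
\begin{proof}
We have $\eta_i=\pi_*\xi_i^2$. Embed $Y$ by a multiple of $H_i$. A fixed multiple of $\eta_i$ is then represented by the divisor of members meeting a general linear space of codimension $2$. This linear space can be chosen disjoint from any given member, so $\eta_i$ is semiample. If $\eta_i\cdot\Gamma=0$ for a curve $\Gamma\subset\widetilde M$, then $f(\pi^{-1}\Gamma)$ is a curve, so $\Gamma$ is contracted by $\widetilde M\to M$. Hence $\eta_i$ is big.
\end{proof}

\subsection{Positivity}
If all members of $M$ meet a subvariety disjoint from $X$, then none of them lies in $X$. Such a subvariety has dimension at most $k-1$. The next proposition is a converse whenever the expected dimension $m-r$ is nonnegative. It needs no assumption on $K_Y$.

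\begin{proposition}\label{prop:key}
Suppose that $m\geq\sum(d_i+1)$ and that no member of $M$ is contained in $X$. Then there is a subvariety $Z\subset Y$ of dimension at most $k-1$ which meets every member of $M$.
\end{proposition}
\begin{proof}
\emph{Step 1: a vanishing Chern number.} The bundle $\mathscr M$ has a nowhere vanishing section, so $c_r(\mathscr M)\,\eta_1^{m-r}=0$. By \eqref{eq:pairs}, the top Chern class of $\Sym^{d_i}V_i$ is a polynomial in $\eta_i$ and $c_2(V_i)$ with nonnegative coefficients, in which $c_2(V_i)\eta_i^{d_i-1}$ occurs. It follows from \eqref{eq:monomials} that
\begin{equation}\label{eq:vanish}
\eta\cdot\prod_{i=1}^kc_2(V_i)=0,\qquad\text{where }\eta=\eta_1^{m-r}\prod_{i=1}^k\eta_i^{d_i-1}.
\end{equation}
The class $\eta$ is a product of $m-2k$ big semiample divisors.

\emph{Step 2: curves with two marked points.} Let $T=\widetilde U\times_{\widetilde M}\widetilde U$, a smooth variety of dimension $m+2$. We write $\alpha'$ and $\alpha''$ for the two pullbacks to $T$ of a class $\alpha$ on $\widetilde U$, and $f',f''\colon T\to Y$ for the two evaluation maps. Put
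\[\LL=\eta\cdot\xi_1'\cdots\xi_k'\cdot\xi_1''\cdots\xi_k'',\qquad\theta=\xi_1'-\xi_1''.\]
Thus $\LL$ is a product of $m$ semiample divisors. We claim that $\theta^2\LL=0$.

The class $\zeta=\xi_i-\eta_i/2$ does not depend on $i$. The Grothendieck relation reads
\[c_2(V_i)=(\eta_i/2+\zeta)(\eta_i/2-\zeta),\]
so $\delta=\zeta^2$ is pulled back from $\widetilde M$. We can therefore write $\prod_i(\eta_i/2\pm\zeta)=a\pm b\zeta$ with $a$ and $b$ pulled back from $\widetilde M$, and then $\prod_ic_2(V_i)=a^2-b^2\delta$. Since $\theta=\zeta'-\zeta''$, we have
\[\theta^2\LL=\eta\,(2\delta-2\zeta'\zeta'')(a+b\zeta')(a+b\zeta'').\]
The pushforward to $\widetilde M$ is the coefficient of $\zeta'\zeta''$, which is $-2\eta(a^2-b^2\delta)$. This is zero by \eqref{eq:vanish}.

\emph{Step 3: the Hodge index theorem.} By Proposition~\ref{prop:facts}(ii), the map $(f',f'')\colon T\to Y\times Y$ is generically finite. So $\ell=\dim f(U)$ satisfies $2\ell\geq m+2$, and hence $\ell\geq k+1$. For a nonempty set $I$ of factors of $\LL$, the possibilities are as follows.
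\[
\begin{array}{l|c|c}
\text{factors occurring in $I$}&\nu(I)&|I|\\ \hline
\text{only $\xi'_i$, or only $\xi''_i$}&\ell&\leq k\\
\text{only $\eta_i$}&m&\leq m-2k\\
\text{some $\eta_i$ and exactly one of the two kinds $\xi_i'$, $\xi_i''$}&m+1&\leq m-k\\
\text{both kinds $\xi_i'$, $\xi_i''$, and possibly some $\eta_i$}&m+2&\leq m
\end{array}
\]
The inequalities $\nu(I)\geq|I|$ remain true if we add the two factors $\xi_1'$ and $\xi_1''$. So $\xi_1'\xi_1''\LL>0$ by Theorem~\ref{thm:HX}(i). For $h=\xi_1'+\xi_1''$ this gives $h^2\LL>0$, while $\theta h\LL=0$ by symmetry. By Step~2 and Theorem~\ref{thm:HX}(ii),
\[\theta\LL=0.\]
In particular $(\xi_1')^2\LL=\xi_1'\xi_1''\LL>0$, which forces $\ell\geq k+2$. The table now shows that $\nu(I)\geq|I|+2$ for all $I$.

\emph{Step 4: the subvariety $Z$.} By Theorem~\ref{thm:HX}(iii), $\theta$ is a combination of prime divisors $D$ with $D\cdot\LL=0$. On a fiber $\P^1\times\P^1$ of $T\to\widetilde M$, the class $\theta$ is not a multiple of the diagonal. So one of these divisors $D$ dominates $\widetilde M$ and differs from the relative diagonal.

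Apply Theorem~\ref{thm:HX}(i) on a resolution of $D$, to the factors of $\LL$ together with the pullback of an ample divisor of $T$. The last class is big, so we find a set $I$ of factors of $\LL$ whose sum has Iitaka dimension less than $|I|\leq m$ on $D$. Since $D$ dominates $\widetilde M$, the set $I$ contains no $\eta_i$. Since $f$ is birational on the fibers of $\pi$, we have $f'\neq f''$ at a general point of $D$. Hence $(f',f'')$ is generically finite on $D$ by Proposition~\ref{prop:facts}(ii), and $I$ cannot contain factors of both kinds $\xi'_i$ and $\xi''_i$. Up to symmetry, $I$ consists of classes $\xi_i'$. Then $Z=f'(D)$ has dimension less than $|I|\leq k$, and it meets every member.
\end{proof}

For conic bundles we will need a variant, in which no exception occurs.

\begin{lemma}\label{lem:square}
Let $L$ be an ample line bundle on a smooth projective variety $B$ and let $\Delta\in H^0(B,L^{\otimes2})$. Let $M$ be an unsplit family on $B$ whose members have $L$-degree $d\leq\dim M$. Then on the normalization of some member, $\Delta$ is the square of a (possibly zero) section of $L$.
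\end{lemma}
\begin{proof}
As in Section~\ref{sec:setup}, write $\pi_*f^*L=\Sym^dV$ with $V$ nef and $c_1(V)$ big. Let $P\to\widetilde M$ be the bundle of lines in $\Sym^dV\oplus\sO$, and let $h=c_1(\sO_P(1))$. There are tautological sections $w$ of $(\Sym^dV)(1)$ and $z$ of $\sO_P(1)$. It suffices to show that the section $w^2-z^2\Delta$ of $(\Sym^{2d}V)(2)$ has a zero, since $z\neq0$ at any such zero.

The Chern roots of this bundle are $2h+jx_1+(2d-j)x_2$ for $0\leq j\leq2d$. The product over even $j$ is $2^{d+1}$ times the class of $\{w=0\}$, which is a section of $P\to\widetilde M$ on which $h$ vanishes. So the top Chern class pushes forward to
\[2^{d+1}\prod_{j\text{ odd}}\bigl(jx_1+(2d-j)x_2\bigr).\]
By \eqref{eq:pairs}, this is a polynomial in $c_1(V)$ and $c_2(V)$ with nonnegative coefficients, in which $c_1(V)^d$ occurs. Its product with $c_1(V)^{\dim M-d}$ is positive by \eqref{eq:monomials} and bigness.
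\end{proof}

\subsection{Conical Families}
In this subsection and the next we assume that
\begin{equation}\label{eq:standing}
n\geq k+3\qquad\text{and}\qquad -K_Y-\textstyle\sum H_i\text{ is nef.}
\end{equation}
Then $Y$ is Fano, and by Proposition~\ref{prop:facts}(i) every unsplit family satisfies
\begin{equation}\label{eq:dim}
m\geq-K_Y\cdot\beta+n-3\geq\sum d_i+n-3\geq\sum(d_i+1).
\end{equation}

\begin{definition}
An unsplit family is \emph{conical} if some subvariety of $Y$ of dimension at most $k-1$ meets all of its members.
\end{definition}

For $k=1$ this means that the members have a common point. Proposition~\ref{prop:key} and \eqref{eq:dim} give the following.

\begin{corollary}\label{cor:nonconical}
An unsplit family which is not conical has a member contained in $X$.
\end{corollary}

Conical families turn out to be very special.

\begin{lemma}\label{lem:conical}
Let $M$ be a conical family of class $\beta$, and let $E=f(U)$.
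\begin{enumerate}[label=\emph{(\roman*)}]
\item We have $-K_Y\cdot\beta=k$ and $H_i\cdot\beta=1$ for all $i$.
\item There is a subvariety $Z\subset E$ of dimension $k-1$ such that, for each $y\in Z$, the members through $y$ cover $E$.
\item $E$ is a singular prime divisor, and every curve in $E$ is numerically proportional to $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be as in the definition. Choose a subvariety $S\subset f^{-1}(Z)$ which surjects onto $M$, and replace $Z$ by $f(S)$. Since $\dim Z\leq n-4$, Proposition~\ref{prop:facts}(iv) shows that $E\neq Y$.

For $y\in Z$, the fiber $S_y$ of $S\to Z$ is finite over $M$, and by \eqref{eq:dim}
\[\dim S_y\geq m-\dim Z\geq(k+n-3)-(k-1)=n-2.\]
By Proposition~\ref{prop:facts}(ii), the corresponding members sweep out a closed subset of $E$ of dimension $\dim S_y+1$. So this subset is $E$, which is a divisor, and all the inequalities used are equalities. This proves (i) and (ii).

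If $E$ were smooth, then $M$ would be a covering family on $E$ all of whose members meet a subset of codimension at least $2$. This contradicts Proposition~\ref{prop:facts}(iv). The last assertion follows from Proposition~\ref{prop:facts}(iii).
\end{proof}

\begin{lemma}\label{lem:free}
If $k\geq2$ and $|H_1|$ is base point free, then there are no conical families.
\end{lemma}
\begin{proof}
Suppose that $M$ is conical, with $E$ and $Z$ as in Lemma~\ref{lem:conical}. Let $\Gamma$ be the normalization of a curve in $Z$. Its numerical class is $c\beta$ for some $c>0$.

The finite morphism $\phi\colon Y\to\P^N$ given by $|H_1|$ maps each member isomorphically onto a line. Let $\Pi$ be the linear span of $\phi(E)$. For $y\in Z$, the variety $\phi(E)$ is a union of such lines through $\phi(y)$, so
\[T_{\phi(y)}\Pi\subset d\phi(T_yY).\]
Hence $\dim\Pi$ is $n$ or $n-1$. In the first case $T_Y|_Z\simeq\phi^*T_\Pi|_Z$. Taking degrees on $\Gamma$ gives $k=n+1$, which is false.

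So $\dim\Pi=n-1$. Composing $\phi$ with a linear projection onto $\Pi$, we get a morphism $g\colon Y^\circ\to\Pi$ on a neighborhood of $E$, which is smooth along $Z$. Its restriction to $E$ is finite, and it is flat because $E$ is Cohen--Macaulay. Its degree $e$ is at least $2$, since $E$ is singular. For $y\in Z$, the only point of $E$ over $g(y)$ is $y$, because $E$ is covered by members through $y$ and $g$ is injective on each of them.

The surface $Y^\circ\times_\Pi\Gamma$ is smooth along its tautological section $\sigma$, and
\[\sigma^2=(-K_Y-nH_1)\cdot\Gamma=(k-n)c.\]
By the previous paragraph, the divisor $E$ pulls back to $e\sigma$. Therefore $E\cdot\beta=e(k-n)$, and
\[(K_Y+E+nH_1)\cdot\beta=(e-1)(k-n)<0.\]
On the other hand, the Jacobian of $g|_E$ is a section of $\sO_E(K_Y+E+nH_1)$. Locally it is $ds\wedge dg_1\wedge\dots\wedge dg_{n-1}$, where $s$ is an equation of $E$, and it is nonzero by generic smoothness. Since the members cover $E$, this is a contradiction.
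\end{proof}

For $k=1$, conical families exist even if $H_1$ is very ample (see Section~\ref{sec:examples}). In that case we find another curve with the same class. Recall that a hypersurface of degree at most $2N-3$ in $\P^N$ contains a line.

\begin{lemma}\label{lem:veryample}
Suppose that $k=1$ and $H_1$ is very ample. If $M$ is a conical family of class $\beta$, then $X$ contains a line of class $\beta$.
\end{lemma}
\begin{proof}
Embed $Y$ in $\P^N$ by $|H_1|$. The members are lines through a point $y$, so $E$ is a hypersurface, say of degree $e$, in the embedded tangent space $\mathbb T\simeq\P^n$ of $Y$ at $y$. As $\dim E\geq3$, the Lefschetz theorems give $H_2(E,\Z)\simeq H_2(\mathbb T,\Z)$ and $\Pic E\simeq\Pic\mathbb T$. So every line in $E$ has class $\beta$, and $\sO_E(E)\simeq\sO_E(e-n)$ by adjunction.

Suppose that $e<n$. Then $E\cap X$ contains a hypersurface of degree $e\leq 2(n-1)-3$ in $\P^{n-1}$, and hence a line.

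Suppose that $e=n$. Since $H^1(Y,\sO_Y)=0$, the divisor $E$ is a fiber of a morphism $Y\to\P^1$. By semicontinuity, a general fiber $E_t$ has $h^0(\sO_{E_t}(1))\leq n+1$. So $E_t$ is a hypersurface of degree $n$ in some $\P^n$, and it contains a line. Thus there is an irreducible projective curve of lines in fibers which dominates $\P^1$. These lines belong to an unsplit family. This family has class $\beta$, since it has a member in $E$, and it is not conical, since it has two disjoint members. Corollary~\ref{cor:nonconical} applies.

Suppose that $e>n$. As $Y\neq\P^n$, some hyperplane contains $\mathbb T$. Any such hyperplane cuts out a divisor $jE+R$ on $Y$, with $j\geq1$ and $E\not\subset R$. From $1=j(e-n)+R\cdot\beta$ we get $j=1$, $e=n+1$ and $R\cdot\beta=0$. So $R$ is disjoint from $E$, and $R=0$ because hyperplane sections are connected. It follows that only one hyperplane contains $\mathbb T$, so $Y$ is a hypersurface of degree $n+1$ in $\P^{n+1}$. Then $X\subset\P^n$ has degree $n+1\leq2n-3$ and contains a line. All lines in $Y$ have class $\beta$.
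\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semigroup}]
By Lemma~\ref{lem:split}, it suffices to represent the class of each unsplit family by a rational curve in $X$. This is done by Corollary~\ref{cor:nonconical} and Lemmas~\ref{lem:free} and~\ref{lem:veryample}.
\end{proof}

\subsection{Picard Rank at Least Two}
When $\rho(Y)\geq2$, no assumption on the linear systems $|H_i|$ is needed. We use an extremal ray on which the divisor $E$ is positive, a device taken from work of Tsukioka \cite{Tsu06} and of Casagrande and Druel \cite{CD15}.

\begin{proposition}\label{prop:rank2}
Assume \eqref{eq:standing} and $\rho(Y)\geq2$. Let $\Lambda\subset H_2(Y,\Z)$ be the subgroup generated by the rational curves contained in $X$. Then $\Lambda$ contains the class of every rational curve in $Y$.
\end{proposition}
\begin{proof}
We use induction on $\rho(Y)$. By Lemma~\ref{lem:split} and Corollary~\ref{cor:nonconical}, it suffices to show that $\beta\in\Lambda$ when $\beta$ is the class of a conical family. Let $E$ be the associated divisor. Since $Y$ is Fano, there is an extremal ray on which $E$ is positive. Let $\varphi\colon Y\to B$ be its contraction.

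We claim that $\varphi$ is finite on $E$. Otherwise, Lemma~\ref{lem:conical}(iii) shows that $\varphi(E)$ is a point and $E\cdot\beta>0$. Let $D$ be the pullback of an ample divisor on $B$; it is not numerically trivial, as $\rho(Y)\geq2$. Then
\[E^2H_1^{n-2}>0,\qquad DEH_1^{n-2}=0,\qquad D^2H_1^{n-2}\geq0,\]
contradicting the Hodge index theorem. This proves the claim. Since $E$ is $\varphi$-ample, all fibers have dimension at most $1$, and Theorem~\ref{thm:AW} applies.

The fibers of $\varphi$ are points or conics, so they are connected and simply connected. The Leray spectral sequence gives an exact sequence
\[H^2(B,\Q/\Z)\to H^2(Y,\Q/\Z)\to H^0(B,R^2\varphi_*\Q/\Z).\]
Thus a homomorphism $H_2(Y,\Z)\to\Q/\Z$ which vanishes on all contracted curves factors through $H_2(B,\Z)$. In other words, the kernel of $\varphi_*$ on $H_2(Y,\Z)$ is generated by contracted curves. These are rational, and Lemma~\ref{lem:split} decomposes them into members of unsplit families, which are again contracted. None of these families is conical, because $\varphi$ contracts no divisor to a point. Hence $\ker\varphi_*\subset\Lambda$ by Corollary~\ref{cor:nonconical}, and it remains to prove that
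\begin{equation}\label{eq:goal}
\varphi_*\beta\in\varphi_*\Lambda.
\end{equation}

\emph{Case 1: $\varphi$ is the blow-up of a smooth subvariety $A$ of codimension $2$.} Let $G$ be the exceptional divisor. A nontrivial fiber has anticanonical degree $1$, so $k=1$ and $X$ has degree $1$ on this fiber. For the divisor $X_B=\varphi_*X$ we get
\[\varphi^*X_B=X+G,\qquad\varphi^*(-K_B-X_B)=-K_Y-X.\]
The first formula shows that $X_B$ is positive on curves not contained in $A$. It is also positive on curves in $A$, since $A\subset\varphi(E)$ and $(X+G)\cdot\beta>0$. The closed cone of curves of $B$ is the image of that of $Y$, so it is spanned by finitely many curves. Hence $X_B$ is ample, and the pair $(B,X_B)$ satisfies \eqref{eq:standing}.

If $\rho(B)=1$, then $B$ has no conical family. Indeed, a member $C$ of such a family which meets $A$ must lie in $A$, since otherwise its strict transform $\widetilde C$ would satisfy $X\cdot\widetilde C=1-G\cdot\widetilde C\leq0$. The divisor swept out by the family is ample, so some member meets $A$. Then the common point of the members lies in $A$, and so all members lie in $A$. This is impossible, as $A$ has codimension $2$.

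By this observation if $\rho(B)=1$, and by induction otherwise, $\varphi_*\beta$ is an integral combination of rational curves $\Gamma\subset X_B$. Each $\Gamma$ is the birational image of a curve in $X$. If $\Gamma\not\subset A$, take the strict transform. If $\Gamma\subset A$, then $X$ either contains the generic fiber $\P^1_{\C(\Gamma)}$ of $\varphi^{-1}(\Gamma)\to\Gamma$ or meets it in a divisor of degree $1$, so it contains a $\C(\Gamma)$-point. This proves \eqref{eq:goal}.

In the remaining cases $\varphi$ is a conic bundle. Then $E\to B$ is finite and surjective, so $\rho(B)=1$ and the images of the members cover $B$. Hence $\varphi^*T_B$ is nef on the general member \cite[II.3.10]{Kol96}, and $B$ is Fano.

\emph{Case 2: $\varphi$ is a smooth conic bundle.} We show that this does not occur. The general member is not free, so $T_{Y/B}\cdot\beta<0$. Thus $T_{Y/B}$ is negative on every curve in $E$. On a geometrically ruled surface, the relative tangent bundle is negative on at most one irreducible curve, and that curve is a section. Applying this over a general complete intersection curve in $B$, we find that $E\to B$ has degree $1$. So $E\simeq B$ is smooth, contradicting Lemma~\ref{lem:conical}(iii).

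\emph{Case 3: $\varphi$ is a conic bundle with a singular fiber.} A reduced component of this fiber has anticanonical degree $1$. So $k=1$, and the nef divisor $-K_Y-X$ has degree zero both on this component and on $\beta$. Since $\rho(Y)=2$, it follows that $X\in|-K_Y|$.

Let $\sE=\varphi_*\omega_Y^{-1}$, a bundle of rank $3$. Then $Y\subset\P(\sE)$ is defined by a section $q$ of $\Sym^2\sE\otimes\sN$, where $\sN\otimes\det\sE\simeq\omega_B^{-1}$ by adjunction. The divisor $X$ is cut out by a section $s$ of $\sE$. Evaluating the adjugate of $q$ on $s$, we obtain
\[\Delta\in H^0\bigl(B,(\sN\otimes\det\sE)^{\otimes2}\bigr)=H^0(B,\omega_B^{-2}).\]
Where $s\neq0$, this is the discriminant of the restriction of $q$ to the line $s=0$, up to a nonzero constant.

Since $\dim B\geq3$, the dimension of any unsplit family on $B$ is at least its anticanonical degree. By Lemma~\ref{lem:square}, it has a member $\Gamma$ on whose normalization $\Delta$ is a square. Then $X\to B$ has a $\C(\Gamma)$-point over the generic point of $\Gamma$. If $s|_\Gamma\neq0$, this is because a binary quadratic form with square discriminant has a rational zero. If $s|_\Gamma=0$, it follows from Tsen's theorem. Hence $[\Gamma]\in\varphi_*\Lambda$, and \eqref{eq:goal} follows from Lemma~\ref{lem:split} applied to $B$.
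\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}
From now on $X$ is a smooth complete intersection of dimension $n-k\geq3$, and we no longer assume \eqref{eq:standing}. The following lemma restricts the structure of $X$ when $-K_X$ is nef.

\begin{lemma}\label{lem:vanishing}
If $-K_X$ is nef, then $H^p(X,\sO_X)=0$ for $2\leq p<\dim X$.
\end{lemma}
\begin{proof}
Let $W=H_1\cap\dots\cap H_{k-1}$, with $W=Y$ if $k=1$. This is a complete intersection containing $X$ as an ample Cartier divisor. By Kodaira vanishing, $H^{p-1}(X,tH_k)=0$ for $p\geq2$ and $t\geq1$. So the maps $H^p(W,(t-1)H_k)\to H^p(W,tH_k)$ are injective, and Serre vanishing gives $H^p(W,\sO_W)=0$ for $p\geq2$. The Koszul resolution and Kodaira vanishing on $Y$ give $H^{p+1}(W,-H_k)=0$ for $p<\dim X$. The lemma follows from the restriction sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
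Suppose first that $K_X\equiv0$. By adjunction and \eqref{eq:lefschetz}, $K_Y+\sum H_i\equiv0$. So \eqref{eq:standing} holds and $Y$ is Fano. In particular, $Y$ is rationally connected and $b_1(X)=0$. By Theorem~\ref{thm:HW} and \eqref{eq:lefschetz}, it suffices to show that every rational curve in $Y$ is homologous to an integral combination of rational curves in $X$.

If $\rho(Y)\geq2$, this is Proposition~\ref{prop:rank2}. If there is no conical family, it follows from Lemma~\ref{lem:split} and Corollary~\ref{cor:nonconical}. If $\rho(Y)=1$ and there is a conical family, then we are in case \eqref{eq:special} by Lemma~\ref{lem:conical}(i), and Proposition~\ref{prop:semigroup} applies.

Now suppose that $K_X\not\equiv0$. Let $X'\to X$ and $X'\to S$ be the \'etale cover and the fibration of Theorem~\ref{thm:CH}, so that $\dim S<\dim X$. By \eqref{eq:lefschetz}, $X'$ is a smooth complete intersection of ample hypersurfaces in an \'etale cover of $Y$. It carries a nonzero holomorphic form of degree $\dim S$, so $\dim S\leq1$ by Lemma~\ref{lem:vanishing}. Hence the maximal rationally connected quotient of $X$ is a point or a curve.

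In the first case $X$ is rationally connected, so $b_1(X)=0$ and rational curves generate $H_2(X,\Z)$ by Theorem~\ref{thm:HW}. In the second case the Integral Hodge Conjecture for curves holds by the same theorem. The quotient curve then has positive genus \cite{GHS03}, so $b_1(X)\neq0$. The class of a fiber over this curve is nonzero and vanishes on all rational curves, so these do not generate $H_2(X,\Z)$.
\end{proof}

Since $Y$ is arbitrary, it may itself be taken to be a zero locus.

\begin{corollary}\label{cor:bundle}
Let $P$ be a smooth projective variety, $\sE$ a globally generated vector bundle and $L$ a very ample line bundle on $P$. Let $X$ be the zero scheme of a section of $\sE\oplus L$. Suppose that $X$ is smooth and connected of the expected dimension, with $\dim X\geq3$ and $K_X\equiv0$. Then $H_2(X,\Z)$ is generated by classes of rational curves.
\end{corollary}
\begin{proof}
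The smooth zero schemes of the expected dimension form a smooth projective family over an irreducible base. By Bertini's theorem, a general fiber is a very ample divisor in the smooth zero scheme of a section of $\sE$, so Theorem~\ref{thm:main} applies to it. Rational curves on a very general fiber specialize to sums of rational curves on $X$ with the same homology classes.
\end{proof}

On a smooth projective toric variety, nef line bundles are globally generated and ample line bundles are very ample. This gives the toric statement announced in the Introduction.

\subsection{Examples}\label{sec:examples}
We first exhibit a conical family. Let $Y\subset\P^5$ be the Fermat quintic fourfold, whose variety of lines has dimension $2$ \cite[Chapter 2]{Deb01}. The hyperplane section $x_0+x_1=0$ is a cone over a quintic surface, with vertex $y=(1:-1:0:0:0:0)$. Its rulings form a conical family. An anticanonical divisor not passing through $y$ contains none of them, although it contains other lines.

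The case $b_1(X)\neq0$ of Theorem~\ref{thm:main} also occurs. Let $C\subset\P^3$ be an elliptic quartic, and let $X\subset C\times(\P^3)^\vee$ be the incidence divisor, which is very ample. Then $X\simeq\Sym^3C$ has an \'etale cover isomorphic to $C\times\P^2$, so $-K_X$ is nef.

Finally, the standard examples of \eqref{eq:special} in which $H$ is not very ample are weighted complete intersections, such as the double cover of $\P^n$ branched in degree $2n$. If the section ring of $(Y,H)$ is a complete intersection, then so is that of $(X,H)$. These examples are therefore covered by the next proposition. Its proof adapts the classical topological argument that Segre varieties are not set-theoretic complete intersections.

\begin{proposition}\label{prop:weighted}
Let $X$ be a smooth projective variety of dimension $d\geq3$ with trivial canonical bundle. Let $H$ be an ample divisor such that $R=\bigoplus_jH^0(X,jH)$ is a complete intersection ring. Then $H_2(X,\Z)$ is generated by a rational curve of $H$-degree $1$.
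\end{proposition}
\begin{proof}
The $\C^*$-bundle $\operatorname{Spec}R\setminus\{0\}$ over $X$ is $2$-connected, since $\operatorname{Spec}R$ is an isolated complete intersection singularity of dimension at least $4$ \cite{Ham71}. So the $H$-degree is an isomorphism $H_2(X,\Z)\to\Z$, and we must find a rational curve of degree $1$.

Let $w_i$ and $e_j$ be the degrees of the generators and relations of $R$. There are $d+1$ more generators than relations, and $\sum w_i=\sum e_j$ by adjunction. Consider the graded homomorphisms $R\to\C[s,t]$ which are nonzero in positive degree, up to scaling. They form a closed subset $A$ of a weighted projective space $P$ of dimension $N=\sum(w_i+1)-1$, defined by $\sum(e_j+1)=N-d$ equations. The complement $P\setminus A$ is a rational homology manifold covered by $N-d$ affine open sets, so $H^j_c(P\setminus A,\Q)=0$ for $j\leq d$. As $d\geq3$, it follows that $b_2(A)\leq1$.

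Each point of $A$ gives a morphism $\P^1\to X$ of $H$-degree $0$ or $1$. If this morphism is constant, then the corresponding equivariant map $\C^2\to\operatorname{Spec}R$ factors, via a linear form, through the normalization of a ruling of the cone. If all these morphisms were constant, we would thus get a continuous bijection $X\times\P^1\to A$. This would be a homeomorphism, contradicting $b_2(A)\leq1$.
\end{proof}

The additional assumption in Theorem~\ref{thm:main} can therefore matter only for a Fano variety of Picard rank one which carries a conical family and whose section ring is not a complete intersection. We do not know whether it is ever needed.

\end{document}
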